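\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\step}[1]{\medskip\noindent\textsl{#1}}

\title[A real quartic and three lines]{Arrangements of a real quartic and three lines via auxiliary conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orevkov has decided the 49 arrangements of a real quartic and three lines which were left open in Maletto's classification of arrangements without free ovals. None of them is algebraic, and exactly one is pseudoholomorphic. We give an elementary proof of this theorem. All the pseudoholomorphic restrictions follow from one lemma on auxiliary conics, and the exceptional arrangement is excluded algebraically by one auxiliary line. No braids, link invariants or congruences are used.
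\end{abstract}

\maketitle

\section{Introduction}

The isotopy classification of unions of non-singular real curves meeting transversally in $\RP^2$ goes back to Polotovskiy's work on decomposing sextics \cite{Po}. Maletto \cite{Ma} has recently treated by computer the unions of a quartic and three unlabeled lines. An oval of the quartic is called \emph{free} if it misses the lines. An arrangement without free ovals is \emph{floatless}, and the \emph{floatless part} of an arrangement is obtained by erasing the free ovals. An arrangement is \emph{admissible} if it passes Maletto's tests, which are Harnack's bound and B\'ezout's theorem for auxiliary lines (see \cite{Ma} and \cite[\S1]{Or}). It is shown in \cite{Ma} that:
\begin{itemize}
\item there are 1883 admissible floatless arrangements;
\item 1834 of them are realized by algebraic curves. The other 49 are left undecided and form \cite[Figure~20]{Ma}.
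\end{itemize}

The main theorem of Orevkov's paper \cite[Theorem~2]{Or} says that 48 of these 49 arrangements are not realizable even by pseudoholomorphic curves, with or without additional free ovals. The last one, which we call the pinwheel, is realizable pseudoholomorphically but not algebraically. The precise statement is in \S3.

The proof in \cite{Or} combines several methods. Twenty-two arrangements are reduced to the classification of unions of a conic and a quartic \cite[Proposition~1]{OP}, which uses the Kharlamov--Viro congruences and Rokhlin's formula. Ten are excluded by auxiliary conics. For sixteen, one lists the positions with respect to a pencil of lines, computes the corresponding 6-braids, and applies linking numbers or the Murasugi--Tristram inequality. For the pinwheel, a fourth line is found by rolling a tangent along an oval. Then one applies either the Hilbert--Rohn--Gudkov method or, following Mikhalkin, a generalized Menelaus theorem.

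We prove the whole theorem by elementary means. We put at infinity a line with four real points on the quartic, and consider the hyperbolas whose two points at infinity lie inside the ovals. By B\'ezout's theorem, the upper branch of such a hyperbola meets the bounded ovals at most four times (Lemma~\ref{key}). This excludes all 48 arrangements and locates the free oval of the pinwheel. The pinwheel is realized by an explicit algebraic quartic, two straight lines, and one slightly bent line.

Auxiliary conics are a classical tool. Their uses closest to ours are \cite[\S2.1]{OP} and \cite[\S3, Step~1]{Or}, for quartics with four ovals, and Lemma~\ref{four} is a variant of these. The new point is that conics also suffice for two and three ovals. Our construction starts from four lines, as does \cite[\S3, Step~5]{Or}. The idea of applying the Menelaus--Carnot relation is Mikhalkin's \cite[Remark~1]{Or}. We only add that this relation itself produces the required line, so that no preparation is needed.

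We describe the 49 arrangements by explicit polygons. They are matched with \cite[Figure~20]{Ma} by counting, not picture by picture, and this is the only place where the two computer results quoted above are used. The separate theorem on a quartic and two lines \cite[Theorem~1]{Or} is neither used nor reproved here.

\section{Auxiliary conics}

Fix a tame almost complex structure $J$ on $\CP^2$ which is anti-invariant under complex conjugation, for example the standard one. In this section, lines, conics and the non-singular quartic $C$ are real $J$-holomorphic curves, and we work with their real loci. We use the following standard facts \cite{Gr}, \cite[\S2]{Or02}. Two points lie on a unique line, which depends on them continuously. Five points, no three of them collinear, lie on a non-singular conic. Curves of degrees $m$ and $n$ without common components have at most $mn$ common points counted with multiplicities. The multiplicities are positive, and equal to $1$ exactly at transversal crossings.

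We always count intersections with multiplicities. A line meeting an oval meets it at least twice, so \emph{no line meets three ovals of $C$}. We assume in this section that the ovals of $C$ lie outside each other. The closed disks bounded by ovals $O,O_i$ are denoted by $D,D_i$.

We say that $O$ \emph{arches over} a line $L$ if it crosses $L$ at four distinct points. Then $L$ misses the other ovals, and $D\setminus L$ has three components: the middle one, called the \emph{arch}, and two \emph{feet} (Figure~1). One of the two arcs of $O$ on the arch, the \emph{inner arc}, bounds together with a segment of $L$, the \emph{inner segment}, a disk whose interior misses $D\cup L$. We call this disk the \emph{lens}. A line which misses $O$ also misses the lens. In the complement of such a line, the arch and the lens are on one side of $L$ and the feet are on the other.

\begin{figure}[ht]
\centering
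\begin{tikzpicture}[scale=.8]
\filldraw[fill=black!12,rounded corners=9pt]
 (-3,-.9)--(-3,1.7)--(3,1.7)--(3,-.9)--(1.4,-.9)--(1.4,.8)--(-1.4,.8)--(-1.4,-.9)--cycle;
\draw (-4.2,0)--(4.2,0) node[right]{$L$};
\node at (0,1.25){arch}; \node at (0,.38){lens};
\node at (-2.2,-.45){foot}; \node at (2.2,-.45){foot};
\end{tikzpicture}
\caption{An oval arching over a line.}
\end{figure}

Let $L$ be a line crossing $C$ at four distinct points. Two segments of $L$ lie inside the ovals. Choose interior points $\alpha$ and $\beta$, one in each. The pencils of lines through $\alpha$ and $\beta$ give coordinates $(s,t)$ identifying $\RP^2\setminus L$ with $\R^2$. The lines through $\alpha$ become the verticals $s=\text{const}$, and those through $\beta$ the horizontals $t=\text{const}$. Any other line is the graph of an increasing or decreasing homeomorphism of $\R$.

If $t\to+\infty$ with $s$ bounded, the point $(s,t)$ approaches $\alpha$ from one side of $L$, and if $t\to-\infty$, from the other side. The same holds for $\beta$ with $s$ and $t$ exchanged. \emph{If an oval arches over $L$, we always direct the axes so that the approaches $t\to+\infty$ and $s\to+\infty$ are from within the arch.} Otherwise the directions are arbitrary.

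Suppose that a connected subset of $\R^2$ contains the upper end of a vertical and the right end of a horizontal. Then a line which misses this set, $\alpha$ and $\beta$ is decreasing and passes below the set. In particular,
\begin{equation}\label{below}
\text{if $O$ arches over $L$, any line missing $O$ is decreasing and passes below the arch.}
\end{equation}

Call a triple of points $(p,q,r)$ \emph{convex} if $s(p)<s(q)<s(r)$, $t(p)>t(q)>t(r)$, and $q$ is below the line $pr$.

\begin{lemma}\label{key}
Let $(p,q,r)$ be a convex triple and $K$ the conic through $\alpha,\beta,p,q,r$. Then $p,q,r$ lie on one component $\Gamma$ of $K\setminus L$. It is the graph of a decreasing homeomorphism $(s_0,+\infty)\to(t_0,+\infty)$, where $s_0,t_0\in\R$. It has at most four intersections with the union of the ovals disjoint from $L$.
\end{lemma}

\begin{proof}
No three of the five points are collinear, so $K$ is non-singular. The projections from $\alpha$ and $\beta$ map $K$ homeomorphically onto the two pencils. Thus $K$ is the graph of a homeomorphism $\varphi$ of the circle $\R\cup\{\infty\}$, with $\varphi(s_0)=\infty$ and $\varphi(\infty)=t_0$ for some finite $s_0,t_0$. The points $p,q,r$ show that $\varphi$ reverses the orientation. Hence $K\setminus L$ consists of two decreasing branches, like a hyperbola: an upper one in $\{s>s_0,\ t>t_0\}$ and a lower one in $\{s<s_0,\ t<t_0\}$.

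Since $t$ decreases along $p,q,r$ while $s$ increases, these points lie on one branch $\Gamma$. It crosses the line $pr$ only at $p$ and $r$ and is below it at $q$. So its ends are above this line, and $\Gamma$ is the upper branch.

Suppose that $\Gamma$ meets an oval disjoint from $L$. It suffices to find four of the at most eight intersections of $K$ and $C$ on the ovals which meet $L$. If $\alpha$ and $\beta$ are inside different ovals, each of these ovals gives two. Otherwise an oval $O$ arches over $L$. The lower branch goes from one foot to the other, so it leaves $D$. The upper branch also leaves $D$, because it meets another oval. Thus each branch meets $O$ at least twice.
\end{proof}

Both ends of $\Gamma$ are above any decreasing line $N$. Therefore
\begin{equation}\label{chord}
\begin{gathered}
\text{if $\Gamma$ meets a decreasing line $N$ at two distinct points,}\\
\text{it is below $N$ between them and above $N$ elsewhere.}
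\end{gathered}
\end{equation}
The next three lemmas correspond to the three ways, $4+2$, $6$ and $2+2+2$, in which $\Gamma$ could have six intersections with the ovals.

\begin{lemma}\label{two}
Let distinct ovals $O_1$ and $O_2$ arch over $L_1$ and $L_2$. If both arches lie in one component of $\RP^2\setminus(L_1\cup L_2)$, then this component contains no other oval.
\end{lemma}

\begin{proof}
Take $L=L_2$. By \eqref{below}, $L_1$ is decreasing and the component in question is above $L_1$. Suppose that it contains an oval $O_3$. Choose $r$ inside $O_3$, and interior points $p,q$ of the two segments of $L_1\cap D_1$. No line meets three ovals. Hence the lines $pr$ and $qr$ miss $O_2$ and are decreasing. For the same reason the vertical through $r$ misses $D_1$, so $s(r)$ is not between $s(p)$ and $s(q)$. Since $r$ is above $L_1=pq$, the three points, ordered by $s$, form a convex triple.

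By \eqref{chord}, its branch $\Gamma$ is below $L_1$ between $p$ and $q$, so there it passes from one foot of $O_1$ to the other. The ends of $\Gamma$ are outside $D_1$. Thus $\Gamma$ meets $O_1$ four times and $O_3$ twice, contrary to Lemma~\ref{key}.
\end{proof}

\begin{lemma}\label{one}
Let $O$ arch over both $L_1$ and $L_2$. Assume that the two inner arcs are disjoint, and that the inner arc for $L_1$ lies in the arch over $L_2$. Let $L$ miss $O$ and cross $C$ at four distinct points. Let $\Delta\subset\RP^2\setminus L$ be the intersection of the two half-planes, bounded by $L_1$ and $L_2$, which contain the respective arches. If the four points lie on the boundary of the triangle $\Delta$, then they belong to one oval, and its arch over $L$ is outside $\Delta$.
\end{lemma}

\begin{proof}
Suppose not. Then we may direct the axes so that the approaches $t\to+\infty$ and $s\to+\infty$ are from within $\Delta$. Each $L_i$ is then decreasing and has its arch and lens above it. A vertical or horizontal line meets $O$ at most twice, since it also meets another oval.

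Let $\lambda$ be an interior point of an inner segment. The rays going up and right from $\lambda$ enter the lens, reach the inner arc, and so meet $O$ twice each. Hence the rays going down and left miss $D$, and so does the quadrant between them. This has two consequences. First, the open inner segments have disjoint projections to each axis: otherwise the first point of $O$ on some vertical or horizontal would lie on both inner arcs. Second, neither segment is below and to the left of the other, because their endpoints are in $D$. Exchanging $s$ and $t$ if necessary, we may assume that the segment on $L_1$ is above and to the left of the segment on $L_2$.

Choose an interior point $\lambda_i$ of the inner segment on $L_i$. Let $q_1\in O$ be the right end of the first segment and $q_2\in O$ the left end of the second. Both lie in the open coordinate rectangle with corners $\lambda_1,\lambda_2$. The ends of the first segment are above $L_2$ by assumption, hence so is $\lambda_1$. Therefore $(\lambda_1,q_2,\lambda_2)$ is convex. Let $\Gamma$ be its branch.

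If $q_1$ is below $\Gamma$, then $(\lambda_1,q_1,\lambda_2)$ is convex too, and we replace $\Gamma$ by the branch of this triple. The two conics meet only at $\alpha,\beta,\lambda_1,\lambda_2$, so the new branch is below the old one between $\lambda_1$ and $\lambda_2$. In either case, the open arc of $\Gamma$ between $\lambda_1$ and $\lambda_2$ contains a point of $O$, a point not above $L_1$, and a point not above $L_2$.

It follows that $\Gamma$ meets $L_1$ again to the right of $\lambda_1$. By \eqref{chord}, the part of $\Gamma$ to the left of $\lambda_1$ is above $L_1$. It starts in the lens and is unbounded, so it meets $O$. Similarly, the part to the right of $\lambda_2$ meets $O$. Thus each of the three arcs of $\Gamma\setminus\{\lambda_1,\lambda_2\}$ meets $O$ and has its ends outside $D$. This gives six intersections, contrary to Lemma~\ref{key}.
\end{proof}

\begin{lemma}\label{four}
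Let $C$ have four ovals, and let $O_1$ arch over $L$. One of $O_2,O_3,O_4$, called the \emph{middle} oval, is such that the following holds in the plane $\RP^2\setminus L$ for $\{i,j,k\}=\{2,3,4\}$.
\begin{itemize}
\item[(a)] A line meeting $O_j$ and $O_k$ has $O_i$ and the arch on the same side if and only if $O_i$ is the middle oval.
\item[(b)] A line meeting $O_1$ and $O_i$ separates $O_j$ from $O_k$ if and only if $O_i$ is the middle oval.
\item[(c)] A line meeting only the middle oval does not have the arch and the two remaining ovals all on the same side.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertical meets $O_1$, so $D_2,D_3,D_4$ have disjoint projections to the $s$-axis. Number them from left to right and call $O_3$ the middle oval. Take any points $p_i\in D_i$, $i=2,3,4$. They are not collinear, and by \eqref{below} the lines joining them are decreasing and pass below the arch. By Lemma~\ref{key} the triple is not convex. Hence $p_3$ is above $p_2p_4$, while $p_2$ is below $p_3p_4$ and $p_4$ is below $p_2p_3$. This proves (a). It also shows that no decreasing line through $p_3$ passes below both $p_2$ and $p_4$, which together with \eqref{below} proves (c).

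Statement (b) is clear for verticals. It extends to all lines joining a point of $D_1$ to a point of $D_i$, since these form a connected family and miss $O_j$ and $O_k$.
\end{proof}

\begin{corollary}
Let $C$ have four ovals, and let $O_1$ and $O_2$ arch over $L_1$ and $L_2$. If the arches lie in different components of $\RP^2\setminus(L_1\cup L_2)$, then so do $O_3$ and $O_4$.
\end{corollary}

\begin{proof}
Suppose that $O_3$ and $O_4$ are joined by a path missing $L_1\cup L_2$. A line meeting $O_1$ and $O_2$ then separates them in $\RP^2\setminus L_1$ if and only if it does so in $\RP^2\setminus L_2$. By (b), $O_2$ is the middle oval for $L_1$ if and only if $O_1$ is the middle oval for $L_2$.

Now pass to the complement of a line meeting $O_3$ and $O_4$. By (a), $O_2$ is on the arch side of $L_1$ if and only if $O_1$ is on the arch side of $L_2$. So the arches are in the same quadrant or in opposite quadrants of $L_1\cup L_2$. In both cases they are in one component of $\RP^2\setminus(L_1\cup L_2)$.
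\end{proof}

\section{Classification of pseudoholomorphic arrangements}

The coordinate lines $L_x,L_y,L_z$ cut $\RP^2$ into four triangles. Let $T_0$ be the one where $x,y,z$ have the same sign, and let $T_x$ be the one where the sign of $x$ differs from the other two. Define $T_y$ and $T_z$ similarly. The \emph{pinwheel} $W$ consists of the three lines and three ovals $O_x,O_y,O_z$ lying outside each other. The oval $O_x$ misses $L_y\cup L_z$, crosses the common side of $T_y$ and $T_z$ four times, and has its arch in $T_y$. The other two ovals are described by permuting $x,y,z$ cyclically. Let $W^+$ be $W$ with a free oval added in $T_0$. These are the arrangements of \cite[Figure~2]{Or}.

\begin{theorem}[Orevkov]
{\rm(a)} No arrangement of \cite[Figure~20]{Ma} is the floatless part of an arrangement of a non-singular real algebraic quartic and three lines.

{\rm(b)} Exactly two arrangements of a non-singular real pseudoholomorphic quartic and three lines have their floatless part in \cite[Figure~20]{Ma}, namely $W$ and $W^+$.
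\end{theorem}

The rest of this section proves the theorem, except for the algebraic non-realizability of $W$ and $W^+$, which is proved independently in \S4.

\step{Step 1. Polygonal models.}
A \emph{model} is a union of at most four disjoint polygonal ovals in $\RP^2$ which meets every generic straight line in at most four points. A model and three transversal straight lines form an admissible arrangement, because straight lines can serve as the auxiliary lines.

Let $Q$ be the quadrilateral in the $(x,y)$-plane with consecutive vertices
$$(-2,-1),\quad(0,1),\quad(4,-3),\quad(10,15).$$
It crosses the $x$-axis at $-\frac54,-1,1,5$, and its arch is in $y>0$. A line meeting it four times crosses both sides adjacent to $(0,1)$, so its slope is between $-1$ and $1$.

Suppose that a model meets all generic lines passing near an exterior point $P$ at most twice. Then we may insert a small square centered at $P$. We denote this insertion by $o$. If moreover a line $L$ through $P$ misses the model, we may instead insert near $P$:
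\begin{itemize}
\item[$oo$:] two squares centered on $L$, much smaller than the distance between them;
\item[$u$:] a small affine image of $Q$, strongly flattened towards $L$, which arches over $L$ on a prescribed side.
\end{itemize}
As long as there are at most four ovals, the result is a model. Indeed, a line meeting the inserted part four times is close to $L$ and so misses the rest.

\step{Step 2. The list.}
In all our arrangements one of the lines is the line at infinity $L_\infty$. Let $e_\pm\in L_\infty$ be the points of slope $\pm3$. A subscript $\pm$ indicates an insertion at $e_\pm$ with $L=L_\infty$. The quadrants are numbered I--IV as usual, and $u(\mathrm I)$ means that the arch is in I. Put $P_1=(1,0)$ and $P_2=(0,1)$.

There are four families. In the first, each oval meets only one line. In the other three, exactly one oval meets two lines, at $2+2$, $4+2$ and $4+4$ points respectively. So different families have no arrangement in common.

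Each arrangement has at least two ovals, all outside each other. A quartic with such a floatless part has no nest, by B\'ezout's theorem, and at most four ovals, by Harnack's bound. Hence \S2 applies, and the exclusions below allow for free ovals.

\smallskip
\emph{Family A (13 arrangements).} The lines are the two axes and $L_\infty$. At $P_1$ and $P_2$ we make insertions along the axes. Semicolons separate the alternatives.
$$
\begin{array}{|c|c|l|l|}\hline
P_1&P_2&\text{on }L_\infty&\text{excluded by}\\ \hline
u(\mathrm I)&u(\mathrm I)&o_+;\ \ u_+(\mathrm I);\ \ u_+(\mathrm{III});\ \ (oo)_+;\ \ o_+o_-&\text{Lemma \ref{two}}\\
u(\mathrm{IV})&u(\mathrm{II})&o_-;\ \ u_-(\mathrm{II});\ \ (oo)_-;\ \ o_+o_-&\text{Lemma \ref{two}}\\
u(\mathrm I)&u(\mathrm{II})&(oo)_+;\ \ (oo)_-&\text{Corollary}\\
u(\mathrm I)&o&(oo)_+&\text{Lemma \ref{four}}\\
u(\mathrm I)&u(\mathrm{II})&u_-(\mathrm{IV})&\text{(this is $W$)}\\ \hline
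\end{array}
$$
In the first three rows, $L_1$ and $L_2$ are the axes. In the fourth row, the oval at $P_2$ is the middle one by Lemma~\ref{four}(a), and the $y$-axis contradicts (c).

The arrangements with exactly two $u$'s are distinct: I is the only triangle met by both $u$'s, and they differ in the number of arches in I or in the numbers of ovals on the two edges of $L_\infty$. Of the four arrangements with three $u$'s, the two in the first row have a triangle met by all three ovals, containing three or two arches. The other two have no such triangle, and only in $W$ do the arches lie in three different triangles.

\smallskip
\emph{Family B (4 arrangements).} The lines are the same. Take a small convex polygon near the origin which crosses each axis twice. It either surrounds the origin, or goes from one axis to the other through the quadrant I, II or III. Insert $o$ at $P_1$, $o$ at $P_2$, and $u_+(\mathrm I)$. Lemma~\ref{four}(a), applied to each axis, would make both the oval at $P_1$ and the oval at $P_2$ the middle one. The four arrangements are distinct, since I, II and III meet respectively two, one and none of these two ovals.

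\smallskip
\emph{Family C (20 arrangements).} The lines are the $x$-axis, $N=\{x=c\}$ and $L_\infty$, where $c\in\{-\frac32,\frac12,2,9\}$. Start with $Q$, insert a square $O_2$ at $(c,d)$, and make the following insertions on $L_\infty$. The arch of $u$ is always in $y>0$.
$$
\begin{array}{|c|c|l|c|}\hline
c&d&\text{on }L_\infty&\text{number}\\ \hline
-3/2,\ 2,\ 9&100&u_+;\ \ u_-;\ \ (oo)_+;\ \ (oo)_-&12\\
1/2&100&u_+;\ \ (oo)_+&2\\
9&11&u_+;\ \ (oo)_+&2\\
\text{all four}&-100&o_+o_-&4\\ \hline
\end{array}
$$
The insertions are clearly allowed for $d=\pm100$. For the point $(9,11)$, note that the lines meeting $Q$ four times pass below $(9,10)$, and that the line of slope $3$ through $(9,11)$ misses $Q$.

The arrangements with $u$ contradict Lemma~\ref{two}, since $O_2$ and both arches are in $y>0$. For the others apply Lemma~\ref{four} with $O_1=Q$. By (a), $O_2$ is the middle oval exactly when $d>0$. But $N$ separates the two ovals on $L_\infty$ exactly when $d<0$, contrary to (b).

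The data can be read off from the arrangement. The three lines meet $Q$ in $4$, $2$ and $0$ points. For the four values of $c$, the line $N$ respectively cuts only a foot, crosses the inner segment, crosses the $x$-axis inside $Q$, or cuts only the arch and misses the lens. In the first row, the subscript determines whether the ovals on $L_\infty$ and the lens of $Q$ are in the same component of the complement of the other two lines. Finally, $d=11$ and $d=100$ give different orders of the points on $N$.

\smallskip
\emph{Family D (12 arrangements).} The lines are the $x$-axis $L_1$, a line $L_2$, and $L_\infty$. There are two choices of $L_2$:
\begin{itemize}
\item[(i)] $L_2$ contains the side $\sigma$ of $Q$ from $(4,-3)$ to $(10,15)$;
\item[(ii)] the vertex $(4,-3)$ is cut off by a short side $\sigma$ of slope $-\frac14$, and $L_2$ contains $\sigma$.
\end{itemize}
In both cases the vertices not on $\sigma$ are above $L_2$. Raise the ends of $\sigma$ slightly, and replace $\sigma$ by a very flat zigzag of four segments, each crossing $L_2$. In case (i) we place $j$ of the four crossings below $L_1$, where $j=0,\dots,4$. This gives six polygons.

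Each of them is a model. A generic line meeting the zigzag at most once meets the polygon at most five times, hence at most four times. A line meeting the zigzag twice is close to $L_2$, so it passes below all the vertices outside the zigzag. To meet the polygon six times, it would have to pass above the three upper vertices of the zigzag and below the two lower ones, which is impossible.

Nearly vertical lines meet the polygon at most twice. At the vertical point of $L_\infty$ insert either $oo$, or $u$ with its arch in $y>0$. All twelve arrangements contradict Lemma~\ref{one}, where $\Delta$ is the region above $L_1$ and $L_2$.

To distinguish the six polygons, put $v=L_1\cap L_2$. It is inside the polygon exactly for $j=1,3$, and on an inner segment exactly for $j=2$. The inner arc for one line lies on a foot for the other exactly for $j=3,4$ and in case (ii). Finally, along the affine line $L_1$, the foot crossed by $L_2$ is the nearer one to $v$ for $j=4$ and the farther one in case (ii).

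\step{Step 3. Comparison with Maletto's list.}
We have found $13+4+20+12=49$ distinct admissible floatless arrangements. By Step~2, none of them except $W$ is the floatless part of a pseudoholomorphic arrangement. By \S4, $W$ is not the floatless part of an algebraic one. So none of them is among the 1834 realized arrangements. Hence they are exactly the 49 arrangements of \cite[Figure~20]{Ma}, and (a) follows.

\begin{remark}
Our list has $6$, $20$ and $23$ arrangements with two, three and four ovals. This agrees with the differences $619-613$, $305-285$ and $105-82$ between the numbers of admissible and realized arrangements tabulated in \cite{Ma}.
\end{remark}

\step{Step 4. Realizability of $W$ and $W^+$.}
Put
$$
p(a,b)=(a+2b)(a+3b)(a+4b)(a+5b),\qquad h=p(y,z)+120\,p(z,x)-120z^4 .
$$
The restrictions of $h$ to $L_x$, $L_y$, $L_z$ are $p(y,z)$, $120\,p(z,x)$, $y^4+14400x^4$. In particular $h>0$ at the six nodes of the union of four lines $xyz(x+y+z)=0$. For small $\varepsilon\ne0$ the quartic
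$$
C_\varepsilon=\{xyz(x+y+z)=\varepsilon h\}
$$
is therefore non-singular. The four lines cut $\RP^2$ into four triangles and three quadrangles. The ovals of $C_\varepsilon$ follow the boundaries of the triangles if $\varepsilon>0$, and of the quadrangles if $\varepsilon<0$. The curve crosses $L_x$ and $L_y$ at the roots of $p(y,z)$ and $p(z,x)$. We bend $L_z$ so that it is crossed near the roots of $p(x,y)$.

Choose a smooth, positive, conjugation-invariant function $\rho(x:y)$ on $\CP^1$ which is constant near each of the seven roots of $xy(x+y)p(x,y)$, and equals $h(x,y,0)/p(x,y)$ at the three roots of $xy(x+y)$. Then
$$
g(x,y)=\frac{h(x,y,0)-\rho\,p(x,y)}{xy(x+y)}
$$
is smooth and homogeneous of degree $1$ on $\mathbb C^2\setminus\{0\}$. It is holomorphic where $\rho$ is locally constant. Let $L_z'=\{z=\varepsilon g(x,y)\}\subset\CP^2$. On this sphere, the equation of $C_\varepsilon$ divided by $\varepsilon$ reads $-\rho\,p(x,y)+O(\varepsilon)=0$, the error being small in $C^1$. So $L_z'$ meets $C_\varepsilon$ transversally at exactly four points, one near each root of $p(x,y)$. They are real by symmetry.

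The three quadruples of crossings lie on or near the edge from $(1:0:0)$ to $(1:-1:0)$ of the four-line arrangement and its two cyclic images. These edges belong to three different triangles, one in each of $T_x,T_y,T_z$. They also belong to three different quadrangles, one in each of $T_x,T_y,T_z$. Along such an edge the line cuts two thin feet off the disk of the corresponding oval, and the rest of the disk is the arch. Thus $(C_\varepsilon,L_x,L_y,L_z')$ realizes $W^+$ for $\varepsilon>0$. For $\varepsilon<0$ it realizes $W$, after two lines are interchanged.

It remains to find $J$. Let $J_0$ be the standard structure, and $J_1$ its image under $(x:y:z)\mapsto(x:y:z+\varepsilon g)$. On a fixed neighborhood $U$ of $L_z$, the structure $J_1$ is anti-invariant and $O(\varepsilon)$-close to $J_0$, and $L_z'$ is $J_1$-holomorphic. Let $\Sigma$ be the part of $L_z'$ over the support of $d\rho$. It is compact and disjoint from $Z=C_\varepsilon\cup L_x\cup L_y$, and $J_1=J_0$ along $L_z'\setminus\Sigma$. Take a conjugation-invariant cut-off function $0\le\chi\le1$ supported in $U\setminus Z$ and equal to $1$ on $\Sigma$. Put
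$$
A=\chi J_1+(1-\chi)J_0,\qquad J=A(-A^2)^{-1/2}.
$$
Then $J$ is an anti-invariant almost complex structure, and it is tame because it is uniformly close to $J_0$. It equals $J_0$ along $Z$ and $J_1$ along $L_z'$. So all four curves are $J$-holomorphic.

\step{Step 5. Position of the free oval.}
A quartic with floatless part $W$ has at most one free oval. The arches of $O_x$ and $O_y$ lie in $T_y$ and $T_z$, hence in different components of $\RP^2\setminus(L_x\cup L_y)$. The oval $O_z$ lies in the component formed by $T_x$ and $T_y$. By the Corollary, a free oval lies in $T_0$ or $T_z$. By cyclic symmetry it also lies in $T_0$ or $T_x$. So it lies in $T_0$, and the arrangement is $W^+$. This proves (b). \qed

\section{Algebraic non-realizability of the pinwheel}

\begin{proposition}
The pinwheel is not the floatless part of an arrangement of a real algebraic quartic and three lines.
\end{proposition}

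\begin{proof}
Let $f(x,y,z)=0$ be such a quartic, the three lines being the coordinate lines and $T_0=\{x,y,z>0\}$. The curve misses the boundary of $T_0$, so the coefficients of $x^4,y^4,z^4$ have the same sign. Changing the sign of $f$ and multiplying the coordinates by positive numbers, we make all three equal to $1$. Then
$$
f(x,y,0)=\prod_{j=1}^4(x+a_jy),\qquad 0<a_1<a_2<a_3<a_4,\qquad a_1a_2a_3a_4=1,
$$
so $a_1<1<a_4$. The function $(x+y+z)/y$ is continuous on $O_z$ and takes there the values $1-a_1>0$ and $1-a_4<0$. Hence the line $x+y+z=0$ meets $O_z$. By symmetry it also meets $O_x$ and $O_y$. But no line meets three ovals of a quartic.
\end{proof}

\end{document}
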